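\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Pre-$n$-angulated categories which admit no $n$-angulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ and every field $k$ we construct a $k$-linear category which has a pre-$n$-angulation but has no $n$-angulation, whatever suspension is chosen. In particular, there are pre-triangulated categories which cannot be triangulated at all. In characteristic zero one category serves for all $n$. This cannot happen in characteristic $p$, where we show that every pre-$n$-angulated category has a $pn$-angulation. For even $n$ and a prescribed suspension we give examples over finite-dimensional algebras.
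\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq3$. An $n$-angulated category in the sense of Geiss, Keller and Oppermann \cite{GKO} is an additive category $\C$ with an automorphism $\Sigma$ and a class $\Theta$ of sequences subject to axioms (N1)--(N4). If only (N1)--(N3) are required, $\Theta$ is a pre-$n$-angulation. For $n=3$ the axiom (N4) is equivalent to the octahedral axiom.

Lin \cite{L} described both notions through periodic injective resolutions in the category $\md\C$ of finitely presented functors. Let $\Theta$ be a class of such resolutions, closed under translation and homotopy equivalence, and let $Z_1\colon\Theta\to\md\C$ send a resolution to the object it resolves. Then $\Theta$ is a pre-$n$-angulation if and only if $Z_1$ is dense and full. Lin's main theorem says that $\Theta$ is an $n$-angulation if and only if $Z_1$ is dense and \emph{strongly} full, that is, morphisms have lifts whose cones lie in $\Theta$.

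It was recently found that these conditions differ for an individual $\Theta$. Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{C+} constructed pre-triangulations failing the octahedral axiom. He and Le \cite{HL} gave further families and a lifting criterion, and He, He and Zhou \cite{HHZ} gave a higher analogue. D\'iaz Cabrera and Muro \cite{DM2} characterized (N4) by a secondary cohomology operation and obtained counterexamples for all $n$ divisible by $3$.

The examples of \cite{C+,HL}, and those derived from them in \cite{DM2}, live on categories which do have a triangulation. They leave open whether strong fullness matters for the \emph{existence} problem which motivated \cite{L}: can a pre-$n$-angulation always be replaced by an $n$-angulation, perhaps after changing the suspension? Our main theorem says that it cannot, for any $n$ and over any field. We know of no earlier example of this kind, even for $n=3$.

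\begin{thm}[cf.\ Theorem \ref{main}]\label{A}
Let $k$ be a field and $n\geq3$. There is an idempotent complete $k$-linear category $\C$ such that
\begin{enumerate}
\item[(a)] $(\C,\Sigma)$ has a pre-$n$-angulation for some automorphism $\Sigma$;
\item[(b)] $(\C,\Sigma')$ has no $n$-angulation for any additive automorphism $\Sigma'$.
\end{enumerate}
If $\operatorname{char}k=0$, a single category $\C$ satisfies {\rm(a)} and {\rm(b)} for all $n\geq3$.
\end{thm}

The proof has two parts. The first produces a failure of (N4) for every $n$ and $k$. It combines the stabilization of Chen and Wang \cite{CW} with the perturbation by almost vanishing morphisms used in \cite{C+}. The second is a general construction which makes any such failure irreparable.

\begin{thm}[cf.\ Theorem \ref{glue}]
Every $k$-linear pre-$n$-angulated category failing {\rm(N4)} is a direct factor of a $k$-linear pre-$n$-angulated category which has no $n$-angulation for any suspension.
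\end{thm}

The restriction on the characteristic in the last sentence of Theorem \ref{A} is necessary, by the following existence result.

\begin{thm}[cf.\ Theorem \ref{power}]
If $(\C,\Sigma)$ has a pre-$n$-angulation and the integer $m\geq1$ annihilates all morphisms of $\C$, then $(\C,\Sigma^m)$ has an $mn$-angulation.
\end{thm}

The categories constructed for Theorem \ref{A} are not Hom-finite, and we do not know whether Hom-finite ones exist. They cannot be of the form $\proj\Lambda$ for a finite-dimensional algebra $\Lambda$ over a perfect field. Indeed, a pre-$n$-angulation then forces twisted periodicity (see \cite{GSS,JM}), and \cite[Theorem 5.5]{L} supplies an $n$-angulation for a suitable suspension. For even $n$ we show that, even there, a change of suspension may be unavoidable.

\begin{thm}[cf.\ Theorem \ref{finite}]
Let $\operatorname{char}k=p>0$, let $R=k[x]/(x^{2p})$, and let $\Sigma$ be induced by $x\mapsto x+x^p$. For every even $n\geq4$, the pair $(\proj R,\Sigma)$ has a pre-$n$-angulation but no $n$-angulation.
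\end{thm}

Section 2 collects definitions and known results. Section 3 contains a criterion for (N4) and the two general theorems. Section 4 treats the finite-dimensional examples. In Section 5 we prove Theorem \ref{A}, and answer for all $n$ the question on global automorphisms raised in \cite[Remark 5.10]{L}.

\section{Definitions and preliminaries}

Categories are essentially small, additive and idempotent complete, and functors are additive. Let $\Sigma$ be an automorphism of $\C$. An \emph{$n$-$\Sigma$-sequence} is a diagram
$$X=(X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\to X_n\xrightarrow{f_n}\Sigma X_1).$$
We extend it by $X_{j+n}=\Sigma X_j$ and $f_{j+n}=\Sigma f_j$. Morphisms and homotopies of such sequences are periodic in the same sense. The translate $X[1]$ has terms $X_{j+1}$ and maps $-f_{j+1}$. The cone $C(\varphi)$ of a morphism $\varphi\colon X\to Y=(Y_j,g_j)$ has terms $X_{j+1}\oplus Y_j$ and maps $\left(\begin{smallmatrix}-f_{j+1}&0\\ \varphi_{j+1}&g_j\end{smallmatrix}\right)$.

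\begin{defn}[\cite{GKO}]
A class $\Theta$ of $n$-$\Sigma$-sequences, called \emph{$n$-angles}, is a \emph{pre-$n$-angulation} if the following hold.
\begin{enumerate}
\item[(N1)] $\Theta$ is closed under isomorphisms, direct sums and summands, and contains all sequences $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$. Every morphism is the first map of an $n$-angle.
\item[(N2)] $(f_1,\dots,f_n)\in\Theta$ if and only if $(f_2,\dots,f_n,(-1)^n\Sigma f_1)\in\Theta$.
\item[(N3)] A commutative square between the first maps of two $n$-angles extends to a morphism $\varphi$ of $n$-angles.
\end{enumerate}
It is an \emph{$n$-angulation} if in addition
\begin{enumerate}
\item[(N4)] the extension in (N3) can be chosen with $C(\varphi)\in\Theta$.
\end{enumerate}
\end{defn}

If $\C$ has a pre-$n$-angulation, then $\A=\md\C$ is a Frobenius abelian category with $\proj\A=\C$, and $n$-angles are exact complexes in $\A$ \cite[Proposition 2.5]{GKO}. Conversely, every Frobenius abelian category $\A$ is $\md(\proj\A)$. Automorphisms of $\C$ extend to $\A$.

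We write $\underline\A$ for the stable category and identify $\Ext^d(L,M)$ with $\underline{\Hom}(L,\Omega^{-d}M)$ for $d\geq1$. Yoneda products are written as compositions. An exact $n$-$\Sigma$-sequence $X$ with $M=Z_1X:=\ker f_1$ determines the class $[X]\in\Ext^n(\Sigma M,M)$ of
$$0\to M\to X_1\to\cdots\to X_n\to\Sigma M\to0.$$

\begin{defn}
A \emph{parameter of degree $d\geq1$} for an automorphism $\Sigma$ of a Frobenius abelian category $\A$ is a family of classes $\alpha_M\in\Ext^d(\Sigma M,M)$, $M\in\A$, such that
\begin{enumerate}
\item[(P1)] $f\alpha_M=\alpha_N\,\Sigma f$ for all $f\colon M\to N$;
\item[(P2)] $e\alpha_L=(-1)^d\alpha_M\,\Sigma e$ for all $e\in\Ext^1(L,M)$;
\item[(P3)] $\alpha_M\colon\Sigma M\to\Omega^{-d}M$ is invertible in $\underline\A$.
\end{enumerate}
Equivalently, $\alpha$ is an isomorphism of triangle functors $\Sigma\to(\Omega^{-d},(-1)^d)$.
\end{defn}

\begin{lem}[{\cite{H}, \cite[Proposition 3.4]{GKO}}]\label{heller}
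The assignment $\alpha\mapsto\Theta_\alpha=\{X\text{ exact}\mid[X]=\alpha_{Z_1X}\}$ is a bijection from the parameters of degree $n$ for $\Sigma$ to the pre-$n$-angulations of $(\proj\A,\Sigma)$.
\end{lem}

\begin{lem}[{\cite[Lemmas 3.3 and 3.6, Theorems 3.8 and 3.9]{L}}]\label{lin}
Let $\Theta$ be a pre-$n$-angulation.
\begin{enumerate}
\item[(a)] $\Theta$ is closed under translation and homotopy equivalence.
\item[(b)] $Z_1\colon\Theta\to\A$ is dense and full. A morphism $\varphi$ in $\Theta$ is a homotopy equivalence if and only if $Z_1\varphi$ is invertible in $\underline\A$.
\item[(c)] $\Theta$ satisfies {\rm(N4)} if and only if $Z_1$ is strongly full: for $V,X\in\Theta$, every $h\colon Z_1V\to Z_1X$ equals $Z_1\varphi$ for some $\varphi\colon V\to X$ with $C(\varphi)\in\Theta$.
\end{enumerate}
\end{lem}

We record some formal properties of a parameter $\alpha$ of degree $d$. Writing $\alpha_M$ as a product of $d$ classes of degree one and using (P2) and (P3) gives
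\begin{equation}\label{shift}
\Sigma\alpha_M=(-1)^d\alpha_{\Sigma M}.
\end{equation}
By (P1) and (P2), the classes
$$\alpha^{[m]}_M=\alpha_M\cdot\Sigma\alpha_M\cdots\Sigma^{m-1}\alpha_M$$
form a parameter of degree $md$ for $\Sigma^m$.

A \emph{central unit} is an automorphism $u$ of $\Id_{\underline\A}$ commuting with $\Omega^{-1}$. For such $u$, the family $u\alpha$ is a parameter and $(u\alpha)^{[m]}=u^m\alpha^{[m]}$.

Finally, if $\alpha'$ is a parameter of degree $d$ for another automorphism $\Sigma'$, there is a unique natural isomorphism $\vartheta\colon\Sigma\to\Sigma'$ on $\underline\A$ with $\alpha=\alpha'\vartheta$. We call it the \emph{comparison} of $\alpha$ with $\alpha'$.

\section{Exact parameters and $n$-angulations}

\subsection{A criterion for (N4)}
Let $\E$ be the category of short exact sequences
$$E\colon\quad 0\to M\xrightarrow{f}N\xrightarrow{g}L\to0$$
in $\A$, with the termwise exact structure. Call $E$ \emph{trivial} if its terms are projective. Trivial sequences are sums of sequences $P\xrightarrow{1}P\to0$ and $0\to P\xrightarrow{1}P$, so they are projective and injective in $\E$. By the horseshoe lemma every $E$ embeds in a trivial sequence.

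\begin{defn}
A parameter $\alpha$ of degree $d$ is \emph{exact at $E$} if some class in $\Ext^d_\E(\Sigma E,E)$ has components $\alpha_M,\alpha_N,\alpha_L$. It is \emph{exact} if it is exact at every $E$.
\end{defn}

By \eqref{shift}, $\alpha$ is exact at $E$ if and only if it is exact at $\Sigma E$. Taking Yoneda products in $\E$ shows that $\alpha^{[m]}$ is exact whenever $\alpha$ is.

The next two statements are tools, and are close to known results. For $n=3$ they refine the relative criterion of He and Le \cite[Theorem B]{HL}, and a criterion for all $n$ in different terms is given in \cite{DM2}.

\begin{lem}\label{compare}
Let $\alpha,\alpha'$ be parameters of degree $d$ for $\Sigma,\Sigma'$, and suppose that $\alpha'$ is exact at $E$.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to E\to J_1\to\cdots\to J_d\to\Sigma'E\to0$ in $\E$ with all $J_i$ trivial whose components represent $\alpha'_M,\alpha'_N,\alpha'_L$.
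\item[(b)] $\alpha$ is exact at $E$ if and only if some morphism $\Sigma E\to\Sigma'E$ represents the comparison $\vartheta$ on all three terms.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose an exact sequence $0\to E\to J_1\to\cdots\to J_d\to E'\to0$ with all $J_i$ trivial. A class lifting $\alpha'$ is its pullback along a morphism $\Sigma'E\to E'$. By (P3) the components of this morphism are stable isomorphisms. Hence the pullback of $J_d$ again has projective terms.

(b) Let $\xi'$ be the class of the sequence in (a). As the $J_i$ are injective, every class in $\Ext^d_\E(\Sigma E,E)$ has the form $\xi'\theta$ with $\theta\colon\Sigma E\to\Sigma'E$. This class lifts $\alpha$ precisely when $\theta$ represents $\vartheta$.
\end{proof}

\begin{prop}\label{criterion}
A parameter $\alpha$ of degree $n$ is exact if and only if $\Theta_\alpha$ is an $n$-angulation.
\end{prop}

\begin{proof}
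Let $\varphi\colon V\to X$ be a morphism in $\Theta=\Theta_\alpha$. Applying $Z_1$ to the degreewise split sequence $0\to X\to C(\varphi)\to V[1]\to0$ gives a short exact sequence $E(\varphi)$. It is the pushout along $Z_1\varphi$ of
\begin{equation}\label{syz}
0\to Z_1V\to V_1\to Z_1(V[1])\to0.
\end{equation}

Assume (N4) and let $E$ be given. Choose $V,X\in\Theta$ with $Z_1X\cong M$ and $Z_1(V[1])\cong L$. Since $V_1$ is projective, $E$ is the pushout of \eqref{syz} along some $h$. By Lemma \ref{lin}(c), $h=Z_1\varphi$ with $C(\varphi)\in\Theta$. One period of $X\to C(\varphi)\to V[1]$ then shows that $\alpha$ is exact at $E(\varphi)\cong E$.

Conversely, let $\alpha$ be exact. Given $V,X\in\Theta$ and $h\colon Z_1V\to Z_1X$, let $E$ be the pushout of \eqref{syz} along $h$. Extend the sequence of Lemma \ref{compare}(a) periodically. This gives a degreewise split exact sequence of members of $\Theta$ whose image under $Z_1$ is $E$. It is the cone sequence of some $\varphi'\colon V'\to X'$.

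By Lemma \ref{lin}(b), the identities of the end terms of $E$ lift to homotopy equivalences $p\colon X'\to X$ and $q\colon V[1]\to V'[1]$. Put $\varphi=p\,\varphi'\,q[-1]$. Then $C(\varphi)$ is homotopy equivalent to $C(\varphi')$, so it lies in $\Theta$. Moreover $E(\varphi)$ has the same extension class as $E$.

Therefore $h-Z_1\varphi$ extends to $V_1\to Z_1X$, and this map lifts to $V_1\to X_0$. Regard the lift as a periodic homotopy, and add the corresponding null-homotopic morphism to $\varphi$. Now $Z_1\varphi=h$, and the cone is unchanged up to isomorphism. So $Z_1$ is strongly full.
\end{proof}

\subsection{Powers of a parameter}
The following argument is related to the Leibniz rule for horizontal composition in \cite{DM2}.

\begin{thm}\label{power}
Suppose that $m\geq1$ annihilates all morphisms of $\C$. For every pre-$n$-angulation $\Theta_\alpha$ of $(\C,\Sigma)$, the class $\Theta_{\alpha^{[m]}}$ is an $mn$-angulation of $(\C,\Sigma^m)$.
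\end{thm}

\begin{proof}
Let $E$ have class $e\in\Ext^1(L,M)$. Choose a resolution $0\to E\to J_1\to\cdots\to J_n\to E'\to0$ by trivial sequences, with $E'=(M'\xrightarrow{f'}N'\to L')$. Represent $\alpha_M,\alpha_N$ by $a_M\colon\Sigma M\to M'$ and $a_N\colon\Sigma N\to N'$.

By (P1), $f'a_M-a_N\Sigma f$ factors through an injective. So it equals $c\,\Sigma f$ for some $c$ which factors through an injective. Replacing $a_N$ by $a_N+c$, we obtain a morphism $\Sigma E\to E'$. Its class $\xi\in\Ext^n_\E(\Sigma E,E)$ has components
$$\alpha_M,\qquad\alpha_N,\qquad\xi_L=(1+\eta)\alpha_L$$
for some $\eta\in\underline{\End}(L)$.

Since $\xi$ is an $n$-extension of short exact sequences, we have $g\alpha_N=\xi_L\Sigma g$ and $e\xi_L=(-1)^n\alpha_M\Sigma e$. Comparing with (P1) and (P2) gives $\eta g=0$ and $e\eta=0$ in $\underline\A$. The second equation says that $\eta$ factors through $g$ in $\underline\A$, so the first gives $\eta^2=0$. Thus $(1+\eta)^m=1+m\eta=1$.

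By (P1), the product $\xi\cdot\Sigma\xi\cdots\Sigma^{m-1}\xi$ has components $\alpha^{[m]}_M$, $\alpha^{[m]}_N$ and $(1+\eta)^m\alpha^{[m]}_L$. Hence $\alpha^{[m]}$ is exact, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Categories without $n$-angulations}
We glue infinitely many copies of $\C$ to a simple category over the field $k(s)$. The action of $s$ records a sequence at which exactness fails. In the component over $k(s)$, a stable commutation relation with $s$ holds strictly, and it then holds strictly in almost all copies of $\C$. Here ``almost all'' means all but finitely many.

\begin{thm}\label{glue}
Let $k$ be a field, $\Sigma$ a $k$-linear automorphism of a $k$-linear category $\C$, and $\Theta$ a pre-$n$-angulation of $(\C,\Sigma)$ which fails {\rm(N4)}. Then $(\C,\Sigma,\Theta)$ is a direct factor of a $k$-linear pre-$n$-angulated category $(\wh\C,\wh\Sigma,\wh\Theta)$ such that $(\wh\C,\Sigma')$ has no $n$-angulation for any automorphism $\Sigma'$.
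\end{thm}

\begin{proof}
Write $\Theta=\Theta_\alpha$. By Proposition \ref{criterion}, $\alpha$ is not exact at some $E=(M\xrightarrow{f}N\xrightarrow{g}L)$. Using Lemma \ref{lin}(b), choose $n$-angles resolving $M,N,L$ and morphisms between them lifting $f$ and $g$. Let $U=(U_j,d_j)$ be the direct sum of the three $n$-angles, and let $a\in\End(U)$ be the sum of the two lifts. Then $a^3=0$, and $a$ acts as $f+g$ on $Z=Z_1U=M\oplus N\oplus L$.

\smallskip
\emph{Step 1: the category $\D$.}
Put $K=k(s)$. Let $\D$ be the $K$-linear category of finite direct sums of objects $P_j$, $j\in\mathbb Z$, where
$$\End(P_j)=K,\qquad\Hom(P_j,P_{j+1})=K\partial_j,$$
and there are no other nonzero morphisms between the $P_j$. Let $\Sigma_\D$ raise indices by $n$.

Then $\md\D$ is the category of finite-dimensional graded modules over $K[\partial]/(\partial^2)$. Its indecomposable objects are the $P_j$ and the non-projective simple objects $S_j=\ker\partial_j$. Let $\epsilon_j$ be the class of $0\to S_j\to P_j\to S_{j+1}\to0$. The classes
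$$(-1)^{n(j-1)}\epsilon_j\epsilon_{j+1}\cdots\epsilon_{j+n-1}\in\Ext^n(S_{j+n},S_j)$$
define a parameter. The corresponding pre-$n$-angulation $\Theta_\D$ contains $P=(P_j,\partial_j)$. By Lemma \ref{lin}(b), every member of $\Theta_\D$ is homotopy equivalent to a direct sum of translates of $P$.

\smallskip
\emph{Step 2: the category $\wh\C$.}
Choose square integer matrices $\Gamma_1,\Gamma_2,\dots$ whose sizes $r_i$ are nonzero in $k$ and whose characteristic polynomials are pairwise coprime in $k[s]$. In characteristic zero take $\Gamma_i=(i)$. In characteristic $p$ lift the companion matrices of irreducible polynomials over $\mathbb F_p$ of distinct degrees prime to $p$. Put
$$s_i=\Gamma_i\otimes1+1\otimes a\in\End(U^{\oplus r_i}).$$
If $0\neq q\in k[s]$, then $q(\Gamma_i)$ is invertible for almost all $i$. The same holds for $q(s_i)$, because $1\otimes a$ is nilpotent and commutes with $\Gamma_i\otimes1$. So for $\lambda\in K$ the endomorphism $\lambda(s_i)$ is defined for almost all $i$. Set
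$$G_iP_j=U_j^{\oplus r_i},\qquad G_i(\lambda)=\lambda(s_i),\qquad G_i(\lambda\partial_j)=\lambda(s_i)\,d_j^{\oplus r_i},$$
and extend additively. Given finitely many morphisms of $\D$ and finitely many relations among them, $G_i$ is defined on the morphisms and preserves the relations for almost all $i$. Also $G_i\Sigma_\D=\Sigma G_i$. (To make this strict, regard objects of $\C$ and $\D$ as finite lists, with concatenation as direct sum and with the suspensions acting entrywise.)

An object of $\wh\C$ is a family $X=(X^{(\infty)};X^{(1)},X^{(2)},\dots)$ with $X^{(\infty)}\in\D$, $X^{(i)}\in\C$ and
$$X^{(i)}=G_iX^{(\infty)}\quad\text{for almost all }i.$$
A morphism is a family of morphisms with $\varphi^{(i)}=G_i\varphi^{(\infty)}$ for almost all $i$. This is a $k$-linear additive category, and each index $i$ gives a direct factor $\C$. Let $\wh\Sigma$ act componentwise. Let $\wh\Theta$ consist of the $n$-$\wh\Sigma$-sequences all of whose components are $n$-angles.

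\smallskip
\emph{Step 3: $\wh\Theta$ is a pre-$n$-angulation.}
Let $X\in\Theta_\D$. By Step 1, for almost all $i$ the sequence $G_iX$ is a periodic complex homotopy equivalent to a direct sum of translates of $U$. It is then exact, and it lies in $\Theta$ by Lemma \ref{lin}(a).

To complete a morphism of $\wh\C$ to an $n$-angle, first complete its component at $\infty$. Applying $G_i$ deals with almost all $i$, and the finitely many remaining components are completed in $\C$ one at a time. The same procedure proves (N3) and splits idempotents. The rest of (N1) and (N2) holds componentwise. Write $\wh\Theta=\Theta_{\wh\alpha}$.

\smallskip
\emph{Step 4: modules over $\wh\C$.}
The $i$-th factor of $\wh\C$ gives a direct factor $\A=\md\C$ of $\wh\A=\md\wh\C$, on which $\wh\alpha$ restricts to $\alpha$. Write $Y^{(i)}$ for the corresponding component of $Y\in\wh\A$.

The functor $\wh\C\to\D$, $X\mapsto X^{(\infty)}$, is full and dense. It extends to a right exact functor $\wh\A\to\md\D$, $Y\mapsto Y^{(\infty)}$, which preserves projectives and commutes with the suspensions. We need two facts.
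\begin{enumerate}
\item[(i)] If $h\colon X\to Y$ satisfies $h^{(\infty)}=0$, then $h^{(i)}=0$ for almost all $i$.
\item[(ii)] Every quotient of $Y^{(\infty)}$ has the form $Q^{(\infty)}$ for a quotient $Q$ of $Y$.
\end{enumerate}
For (i), choose an epimorphism $X_0\to X$ with $X_0$ projective and a projective presentation $Y_1\to Y_0\to Y$, and lift $h$ to $h_0\colon X_0\to Y_0$. Then $h_0^{(\infty)}$ factors through $Y_1^{(\infty)}\to Y_0^{(\infty)}$. Applying $G_i$ gives such a factorization of $h_0^{(i)}$ for almost all $i$.

For (ii), write the quotient as the cokernel of a map from a projective to $Y^{(\infty)}$. By fullness and density this map comes from a map from a projective to $Y$. Let $Q$ be its cokernel.

\smallskip
\emph{Step 5: a strict commutation relation.}
Suppose that $(\wh\C,\Sigma')$ has an $n$-angulation. Its parameter $\alpha'$ is exact by Proposition \ref{criterion}. Let $\vartheta\colon\wh\Sigma\to\Sigma'$ be the comparison of $\wh\alpha$ with $\alpha'$. Consider the $n$-angle and the endomorphism
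$$\wh U=(P;U^{\oplus r_1},U^{\oplus r_2},\dots),\qquad\wh s=(s;s_1,s_2,\dots).$$
The object $\wh Z=Z_1\wh U$ is the cokernel of $\wh U_{-1}\to\wh U_0$. So $\wh Z^{(\infty)}=S_1$ and $\wh Z^{(i)}=Z^{\oplus r_i}$.

We claim that $F=(\Sigma'\wh Z)^{(\infty)}$ is isomorphic to $S_{n+1}$. By $\vartheta$ it is stably isomorphic to $S_{n+1}$, so it is the direct sum of $S_{n+1}$ and a projective. If that projective is nonzero, then $F$ has a quotient $S_{n+1}\oplus S_l$. Since $\Sigma'$ is an automorphism, (ii) shows that this quotient is $(\Sigma'Q)^{(\infty)}$ for a quotient $Q$ of $\wh Z$. By $\vartheta$ it is stably isomorphic to $\Sigma_\D Q^{(\infty)}$, which is $S_{n+1}$ or $0$. This is impossible, and the claim follows.

Represent $\vartheta_{\wh Z}$ by $\theta\colon\wh\Sigma\wh Z\to\Sigma'\wh Z$, and put
$$\delta=\theta\,\wh\Sigma(\wh s)-\Sigma'(\wh s)\,\theta.$$
By naturality of $\vartheta$, the map $\delta$ factors through a projective. Hence so does $\delta^{(\infty)}$. By the claim, $\delta^{(\infty)}$ is a map between non-projective simple objects, so it is zero. By (i), $\delta^{(i)}=0$ for some $i$.

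\smallskip
\emph{Step 6: the contradiction.}
Fix this $i$, and regard $E$ and $Z$ as lying in the $i$-th factor of $\wh\A$. Then $Z^{\oplus r_i}$ is a direct summand of $\wh Z$, whose inclusion and projection commute with $\wh s$. Let $\theta_i\colon\wh\Sigma Z^{\oplus r_i}\to\Sigma'Z^{\oplus r_i}$ be the corresponding block of $\theta$. It represents $\vartheta$.

The object $\wh\Sigma Z^{\oplus r_i}$ lies in the $i$-th factor, so $\delta$ vanishes on it. Since additive functors preserve integer matrices, this gives
$$\theta_i\,(\Gamma_i\otimes1+1\otimes\wh\Sigma a)=(\Gamma_i\otimes1+1\otimes\Sigma'a)\,\theta_i.$$
View $\theta_i$ as an $r_i\times r_i$ matrix of morphisms $\wh\Sigma Z\to\Sigma'Z$ and take traces. The terms involving $\Gamma_i$ cancel. So $\bar\theta=r_i^{-1}\tr\theta_i$ represents $\vartheta_Z$ and satisfies
$$\bar\theta\;\wh\Sigma(f+g)=\Sigma'(f+g)\;\bar\theta.$$

Let $\theta_M,\theta_N,\theta_L$ be the diagonal entries of $\bar\theta$ with respect to $Z=M\oplus N\oplus L$. Two entries of the last equation read
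$$\theta_N\,\wh\Sigma f=\Sigma'f\,\theta_M,\qquad\theta_L\,\wh\Sigma g=\Sigma'g\,\theta_N.$$
Thus $(\theta_M,\theta_N,\theta_L)$ is a morphism $\wh\Sigma E\to\Sigma'E$ representing $\vartheta$. By Lemma \ref{compare}(b), $\wh\alpha$ is exact at $E$. Projecting to the $i$-th factor shows that $\alpha$ is exact at $E$, contrary to the choice of $E$.
\end{proof}

\begin{rem}\label{depend}
(a) The category $\wh\C$ depends only on the complex $U$, its endomorphism $a$ and the matrices $\Gamma_i$. It does not involve $n$ or $\Sigma$.

(b) Steps 5 and 6 are invariant under equivalences of categories. Every autoequivalence becomes an automorphism on a suitable equivalent category, so the conclusion also holds for autoequivalences $\Sigma'$.
\end{rem}

\section{Finite-dimensional examples}

Let $\operatorname{char}k=p>0$, $R=k[x]/(x^{2p})$ and $z=x^{p-1}$. Let $\tau$ be the $k$-algebra automorphism with $\tau(x)=x(1+z)$. Let $\Sigma$ be restriction of scalars along $\tau$, so that homomorphisms $M\to\Sigma N$ are the $\tau$-semilinear maps $M\to N$.

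Put $M_i=R/(x^i)$. The maps $M_i\to M_j$ which factor through a projective are the multiples of $x^{2p-i}$. In particular, $z$ acts as zero on $M_i$ in the stable category unless $i=p$.

\begin{thm}\label{finite}
For every even $n\geq4$, the pair $(\proj R,\Sigma)$ has a pre-$n$-angulation but no $n$-angulation.
\end{thm}

\begin{proof}
The $2$-periodic bimodule resolution of $R$ gives an exact sequence of bimodules
$$0\to R\to R\otimes_kR\to\cdots\to R\otimes_kR\to R\to0$$
with $n$ free terms. Tensoring it with modules gives a parameter $\alpha^0$ for the identity functor, as in \cite{A} and \cite[Theorem 5.5]{L}. Tensoring it with short exact sequences shows that $\alpha^0$ is exact.

Let $t_i\colon M_i\to\Sigma M_i$ be the isomorphism induced by $\tau$. Under these isomorphisms, a map $x^l\colon M_i\to M_j$ is replaced by $(1+z)^lx^l$. The difference is stably zero. This is clear if $i\neq p$ or $j\neq p$, and if $i=j=p$ it follows from $xzM_p=0$. So the $t_i$ define a natural isomorphism $t\colon\Id\to\Sigma$ on the stable category.

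On the sequence $0\to M_{2p-i}\xrightarrow{x^i}R\to M_i\to0$, the map $\tau$ induces $(1+z)^it_{2p-i}$ on the left and $t_i$ on the right. The factor $(1+z)^i$ is stably the identity. For $i=p$ this uses $(1+z)^p=1+z^p$. Hence $t$ commutes with $\Omega$, and $\alpha^0t^{-1}$ is a parameter for $\Sigma$. Lemma \ref{heller} gives a pre-$n$-angulation.

Now suppose that $\Sigma$ has an exact parameter of degree $n$, and let $\vartheta\colon\Id\to\Sigma$ be the comparison of $\alpha^0$ with it. Consider
$$E\colon\quad0\to M_p\xrightarrow{\binom{1}{x}}M_{p-1}\oplus M_{p+1}\xrightarrow{(-x\;\;1)}M_p\to0.$$
By Lemma \ref{compare}(b), $\vartheta$ is represented by a semilinear endomorphism $(\varphi',\varphi,\varphi'')$ of $E$. No nonzero map $M_i\to M_j$ with $i+j=2p$ factors through a projective. So naturality of $\vartheta$ forces $\varphi$ to be diagonal and $\varphi'=\varphi''$.

Write $\varphi(0,1)=(0,w)$. Here $w$ is a unit, since $\vartheta_{M_{p+1}}$ is invertible. The right-hand square gives $\varphi''(1)=w$. The second coordinate of $\varphi(1,x)$ is $x(1+z)w$, so the left-hand square gives $\varphi'(1)=(1+z)w$. Thus $zw=0$ in $M_p$, which is false. By Proposition \ref{criterion} there is no $n$-angulation.
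\end{proof}

\section{Examples for every $n$}

\subsection{Stabilization}
Let $\Lambda$ be a finite-dimensional selfinjective $k$-algebra. On $\md\Lambda$ there is an exact sequence of exact functors
\begin{equation}\label{phi}
0\to\Id\to I\to\Phi\to0,\qquad IM=\Hom_k(\Lambda,M).
\end{equation}
The functor $I$ takes projective values, and $\Phi$ preserves projectives. We invert $\Phi$ formally, following the construction of Chen and Wang \cite{CW} for the syzygy functor.

Let $\A$ have objects $(M,i)$ with $M\in\md\Lambda$ and $i\in\mathbb Z$, and morphisms
$$\Hom((M,i),(N,j))=\varinjlim_l\Hom_\Lambda(\Phi^{l+i}M,\Phi^{l+j}N).$$
Put $\Sigma(M,i)=(M,i+1)$ and $TM=(M,0)$. Then $\Sigma$ is an automorphism and $\Sigma T\cong T\Phi$.

The category $\A$ is the direct limit of copies of $\md\Lambda$ along $\Phi$. As $\Phi$ is exact and preserves projectives, $\A$ is Frobenius abelian, and its projectives are the summands of the objects $(P,i)$ with $P$ projective. Moreover, $\underline\A$ is the direct limit of copies of $\underline{\md}\,\Lambda$ along the equivalence $\Phi\cong\Omega^{-1}$. So $T$ induces a triangle equivalence $\underline{\md}\,\Lambda\to\underline\A$. We use it to identify the central units on the two sides.

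\begin{prop}\label{stab}
\begin{enumerate}
\item[(a)] $\Sigma$ has an exact parameter $\varepsilon$ of degree one. Hence $(\proj\A,\Sigma^n)$ has an $n$-angulation for every $n\geq3$.
\item[(b)] Let $u$ be a central unit and $E$ a short exact sequence in $\md\Lambda$. Then $u\varepsilon^{[n]}$ is exact at $TE$ if and only if some endomorphism of $E$ represents $u$ on all three terms.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\varepsilon_{TM}\in\Ext^1(\Sigma TM,TM)$ be the class obtained by evaluating \eqref{phi} at $M$ and applying $T$. Conditions (P1) and (P3) are clear. Condition (P2) is the anticommutativity of the two connecting classes in a $3\times3$ diagram. Since $T$ is a stable equivalence, these classes extend to a parameter $\varepsilon$ on $\A$.

Evaluating \eqref{phi} at $E$ shows that $\varepsilon$ is exact at $TE$. Every short exact sequence in $\A$ is isomorphic to some $\Sigma^{-l}TE$. So $\varepsilon$ is exact, and therefore so is $\varepsilon^{[n]}$.

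(b) By Lemma \ref{compare}(b), exactness at $TE$ means that $u$ is represented by an endomorphism of $TE$. Equivalently, $\Phi^lu$ is represented by an endomorphism of $\Phi^lE$ for some $l\geq0$. It remains to lower $l$ by one, and it suffices to treat $l=1$.

The sequence $IE$ is trivial, hence projective among short exact sequences. So an endomorphism of $\Phi E$ lifts to $IE$ and restricts to an endomorphism of $E$. If the former represents $\Phi u$, the latter represents $u$.
\end{proof}

\subsection{Proof of the main theorem}
From now on let $\Lambda=k[x,y]/(x^2,y^2)$. For $r\geq1$ let $V_r$ be the module with basis $v_1,\dots,v_r,w_1,\dots,w_r$ and action
$$yv_i=w_i,\qquad xv_i=w_{i-1}\ \ (w_0=0),\qquad xw_i=yw_i=0.$$
These are the indecomposable Kronecker modules attached to nilpotent Jordan blocks, and $V_1=\Lambda/(x)$. Sending $v_1$ to $v_1$ gives an exact sequence
$$E\colon\quad0\to V_1\to V_3\to V_2\to0.$$

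\begin{lem}\label{nu}
There is a natural endomorphism $\nu$ of the identity of $\underline{\md}\,\Lambda$ which is multiplication by $y$ on $V_1$ and is zero on all other indecomposables. For $c\in k$, the map $1+c\nu$ is a central unit. It is represented by an endomorphism of $E$ only if $c=0$.
\end{lem}

\begin{proof}
Let $X\not\cong V_1$ be indecomposable. For naturality we must show that $g\circ y$ and $y\circ f$ are stably zero for all $g\colon V_1\to X$ and $f\colon X\to V_1$. By $k$-duality it suffices to treat $g$.

Put $v=g(1)$. If $yv=xv'$ for some $v'\in X$, then $g\circ y$ factors as $V_1\xrightarrow{x}\Lambda\xrightarrow{1\mapsto v'}X$. Otherwise choose a linear form $\ell$ on $X$ with $\ell(xX)=0$ and $\ell(yv)=1$. The map $X\to V_1$, $m\mapsto\ell(ym)+\ell(m)y$, is $\Lambda$-linear and sends $v$ to a generator. Then $g$ splits, which is impossible.

So $\nu$ is natural. It commutes with $\Omega^{-1}$ because $\Omega^{-1}V_1\cong V_1$ and $y$ is central in $\Lambda$. Also $\nu^2=0$, so $1+c\nu$ is a central unit.

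For $h\in\End(V_r)$ put
$$\sigma(h)=\sum_i(-1)^i\,\bigl(\text{coefficient of $w_i$ in }h(v_i)\bigr).$$
We claim that $\sigma$ vanishes on maps factoring through $\Lambda$. Let $J$ be the operator $v_i\mapsto v_{i-1}$ on the span $W$ of the $v_i$, so that $xv=yJv$ for $v\in W$. A homomorphism $V_r\to\Lambda$ has image in the radical. By the relation $xv=yJv$, it sends $v\in W$ to $\ell(v)x+\ell(Jv)y$ modulo $xy$, for some linear form $\ell$. Its composite with a homomorphism $\Lambda\to V_r$ is therefore $v\mapsto y(JB+BJ)v$ for some $B\in\End_k(W)$. The matrix $\Delta=\operatorname{diag}((-1)^i)$ anticommutes with $J$, so $\tr(\Delta(JB+BJ))=0$. This proves the claim.

Every endomorphism $(h',h,h'')$ of $E$ satisfies $\sigma(h)=\sigma(h')-\sigma(h'')$. If it represents $1+c\nu$, then $\sigma(h)=\sigma(h'')=0$ and $\sigma(h')=-c$. Hence $c=0$.
\end{proof}

\begin{thm}\label{main}
For every field $k$ and every $n\geq3$ there is an idempotent complete $k$-linear category which has a pre-$n$-angulation but has no $n$-angulation for any suspension. If $\operatorname{char}k=0$, one category has these properties for all $n\geq3$.
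\end{thm}

\begin{proof}
Let $\A$ be the stabilization of $\md\Lambda$ and $\C=\proj\A$. By Proposition \ref{stab}(b) and Lemma \ref{nu}, the parameter $(1+\nu)\varepsilon^{[n]}$ for $\Sigma^n$ is not exact at $TE$. By Proposition \ref{criterion} it defines a pre-$n$-angulation of $\C$ which fails (N4). Theorem \ref{glue} gives the first assertion.

Now let $\operatorname{char}k=0$, and put $\alpha=(1+\nu)\varepsilon$. For every $n\geq3$, the parameter
$$\alpha^{[n]}=(1+n\nu)\varepsilon^{[n]}$$
is not exact at $TE$. For each term $X$ of $TE$ choose an extension $0\to X\to J_X\to\Sigma X\to0$ of class $\alpha_X$. The object $J_X$ is projective by (P3). By (P1), the two maps $f,g$ of $TE$ extend to morphisms between these extensions which are $\Sigma f,\Sigma g$ on the right.

Splice all $\Sigma$-translates of the three extensions and take the direct sum. We obtain a complex $U$ and an endomorphism $a$ with
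$$U_{j+1}=\Sigma U_j,\qquad d_{j+1}=\Sigma d_j,\qquad a_{j+1}=\Sigma a_j.$$
For every $n\geq3$, the pair $(U,a)$ is a valid choice at the start of the proof of Theorem \ref{glue} for $(\C,\Sigma^n,\Theta_{\alpha^{[n]}})$. By Remark \ref{depend}(a), the resulting category $\wh\C$ is the same for all $n$.
\end{proof}

\subsection{Global automorphisms}
A global automorphism of $(\C,\Sigma)$ is an automorphism of $\Id_\C$ commuting with $\Sigma$. Global automorphisms act on the set of $n$-angulations by rescaling the first map, and \cite[Remark 5.10]{L} asks whether this action is transitive. The category $\C=\proj\A$ above shows that it need not be, for any $n$ and $k$. For $n=3$, compare the exotic triangulation of \cite{DM1,HL}.

\begin{example}
Multiplication by $1+y$ is a central unit, and it is an endomorphism of every short exact sequence of $\Lambda$-modules. Every short exact sequence in $\A$ is a $\Sigma^n$-translate of one coming from $\md\Lambda$. So by Proposition \ref{stab}, both $\varepsilon^{[n]}$ and $(1+y)\varepsilon^{[n]}$ are exact and define $n$-angulations of $(\C,\Sigma^n)$. They are not scalar multiples of each other, because $\underline{\End}(V_1)=k[y]/(y^2)$. To see that they lie in different orbits, it suffices to show that every endomorphism $\zeta$ of $\Id_\C$ is a scalar.

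The functor $\Phi$ is faithful and $\Phi\Lambda\cong\Lambda^3$. So $\zeta$ is determined by its component at $T\Lambda$. This component is represented by an endomorphism of a free module $\Phi^l\Lambda$ which commutes with all endomorphisms, hence is multiplication by some $w\in\Lambda$. For the same reason, its image under $\Phi$ is multiplication by some $w'\in\Lambda$.

Since $\Phi\Lambda=\Hom_k(\Lambda,\Lambda)/\Hom_\Lambda(\Lambda,\Lambda)$, it follows that
$$\psi(r)=\ell(rw')-w\,\ell(r)$$
is $\Lambda$-linear for every $k$-linear map $\ell\colon\Lambda\to\Lambda$. Take for $\ell(r)\in k$ the coefficient of $xy$ in $r$. Then $\psi(1)$ and $\psi(x)=x\psi(1)$ both lie in $k$, so $\psi=0$. Evaluating at $xy$ gives $w\in k$.
\end{example}

\end{document}
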